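\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\de}{\mathsf d}
\newcommand{\m}{\mathsf m}
\newcommand{\vv}{\mathrm v}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ric}{Ric}

\title{A metric Obata theorem for non-Riemannian metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider an essentially non-branching $CD(N-1,N)$ space whose Cheeger energy is $2$-uniformly convex and smooth, but not necessarily quadratic. We prove that it is isometric to the round sphere if the eigenvalue $N$ of its nonlinear Laplacian has multiplicity at least $N+1$, if its radius is $\pi$, or if its Hausdorff measure is maximal. All three statements are stable. This extends the Gromov--Hausdorff sphere theorems of Colding and Petersen beyond the Riemannian setting, in particular to reversible Finsler manifolds.
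\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We show that maximal degeneracy of the first eigenvalue forces a space to be the round sphere, even when the space is not assumed to be Riemannian. Call a metric measure space \emph{$\Lambda$-elliptic}, where $\Lambda\geq1$, if its Cheeger energy satisfies
\begin{equation}\label{ell}
\Lambda^{-1}\Ch(g)\leq\tfrac12\Ch(f+g)+\tfrac12\Ch(f-g)-\Ch(f)\leq\Lambda\Ch(g)
\end{equation}
for all $f,g\in W^{1,2}$. The case $\Lambda=1$ is infinitesimal Hilbertianity. Every compact reversible Finsler manifold satisfies \eqref{ell} for some $\Lambda$, compare \cite{OS}, and we never assume that $\Lambda$ is close to $1$. Here is the main theorem.

\begin{theorem}\label{main}
Let $N\in(1,\infty)$ and $\Lambda\geq1$. Let $(X,\de,\m)$ be an essentially non-branching, $\Lambda$-elliptic $CD(N-1,N)$ space. The following are equivalent.
\begin{itemize}
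\item[(1)] $\lambda_k=N$ for some integer $k\geq N+1$.
\item[(2)] $\rad X=\pi$.
\item[(3)] $\HH^N(X)\geq s_N$.
\item[(4)] $N$ is an integer, and $X$ is the round sphere $\Sp^N$ with its normalized volume.
\end{itemize}
\end{theorem}

\noindent
Here $0=\lambda_0<\lambda_1\leq\dots$ is the Krasnoselskii spectrum of the nonlinear Laplacian \cite{AHP}, and $\rad X=\min_x\max_y\de(x,y)$. The number $s_N=N\omega_N\int_0^\pi\sin^{N-1}$, with $\omega_N=\pi^{N/2}/\Gamma(1+N/2)$, is the volume of $\Sp^N$ when $N$ is an integer.

The proof also applies to limits of such spaces, and this gives stability.

\begin{theorem}\label{stable}
Given $N>1$, $\Lambda\geq1$ and $\eps>0$, there is $\delta>0$ with the following property. Let $X$ be an essentially non-branching, $\Lambda$-elliptic $CD(N-1,N)$ space such that
\[
\lambda_{\lceil N\rceil+1}\leq N+\delta,\qquad\text{or}\qquad\rad X\geq\pi-\delta,\qquad\text{or}\qquad\HH^N(X)\geq s_N-\delta.
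\]
Then $N$ is an integer and $X$ is $\eps$-close to $\Sp^N$ in the measured Gromov--Hausdorff sense.
\end{theorem}

\begin{corollary}\label{finsler}
Given $n\geq2$, $\Lambda\geq1$ and $\eps>0$, there is $\delta>0$ with the following property. Let $(M,F)$ be a closed, connected, reversible Finsler $n$-manifold with a smooth positive probability measure. Assume that the fundamental tensor satisfies $\Lambda^{-1}F(w)^2\leq g_v(w,w)\leq\Lambda F(w)^2$, that $\ric_N\geq N-1$ for some $N\in[n,n+\delta]$, and that $\rad M\geq\pi-\delta$. Then $M$ is $\eps$-close to the round sphere $\Sp^n$ in the measured Gromov--Hausdorff sense.
\end{corollary}

\noindent
Along the way we describe what a single eigenfunction gives.

\begin{theorem}\label{one}
Let $X$ be an essentially non-branching, $\Lambda$-elliptic $CD(N-1,N)$ space with $\lambda_1=N$. Then there is a measure preserving, $C(N,\Lambda)$-bi-Lipschitz homeomorphism between $X$ and a spherical suspension $[0,\pi]\times^{N-1}_{\sin}X'$.
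\end{theorem}

Every $CD(N-1,N)$ space satisfies the Lichnerowicz bound $\lambda_1\geq N$ \cite{LV}. For infinitesimally Hilbertian spaces, Ketterer \cite{Ke2} proved that equality characterizes spherical suspensions, and that $\lambda_k=N$ with $k>N$ characterizes the sphere. The stability statements for Riemannian manifolds are due to Colding \cite{Co1,Co2} and Petersen \cite{Pe}, with a sharpening by Aubry \cite{Au}. For $RCD$ spaces see Honda and Mondello \cite{HM}. All these proofs use the linearity of the Laplacian.

In the last section of \cite{Ke2}, Ketterer asks what survives without linearity. Since the isometric splitting theorem fails, he expects only topological conclusions. Ohta \cite{Oh1} had obtained a topological suspension for non-branching spaces of maximal diameter. With branching, even topological rigidity theorems can fail \cite{KR,Ma}. For essentially non-branching spaces, Cavalletti, Mondino and Semola \cite{CMS} showed that almost extremal functions are close to cosines of distance functions, which does not determine the metric. For smooth Finsler manifolds the following is known; see also \cite{YH}.

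\begin{theorem}[Kim--Yim \cite{KY}]
A closed reversible Finsler $n$-manifold with $\ric\geq n-1$, vanishing $S$-curvature and diameter $\pi$ is the round sphere.
\end{theorem}

\noindent
We borrow the final step from the smooth theory. Weinstein's theorem \cite{We} computes the symplectic volume of a periodic geodesic flow, and the Blaschke--Santal\'o inequality compares it with the Hausdorff measure. This argument needs a manifold, a geodesic flow and a symplectic form. None of them is given on a metric measure space, or on a limit of Finsler manifolds, and our work is to construct them.

The main tool is a sharp two-point maximum principle for the nonlinear Laplacian (Proposition \ref{two}), which takes the place of the Bochner formula. It is in the spirit of the doubling of variables for viscosity solutions \cite{CIL}, and of the propagation of Laplacian bounds under the Hopf--Lax semigroup on $RCD$ spaces \cite{MS}.

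Section 2 collects definitions and known results. Section 3 proves the two-point inequality. In Section 4 we deduce that geodesics between antipodal points spread at the same rate as on the sphere, up to a constant factor. In Section 5 we prove Weinstein's theorem at Lipschitz regularity and classify the spaces of radius $\pi$. Section 6 contains the proofs of the results above, and Section 7 discusses the hypotheses.

\section{Preliminaries}

\subsection{Curvature-dimension condition}
Throughout, $(X,\de)$ is a compact geodesic space and $\m$ is a Borel probability measure with full support. For the condition $CD(K,N)$ we refer to \cite{LV,St,Vi}. The space is \emph{essentially non-branching} if every optimal dynamical plan between absolutely continuous measures is concentrated on a non-branching set of geodesics.

Let $X$ satisfy $CD(N-1,N)$, and put $\vv_N(r)=\int_0^r\sin^{N-1}/\int_0^\pi\sin^{N-1}$. Then $\diam X\leq\pi$, and $\m(B_r(x))/\vv_N(r)$ is non-increasing on $(0,\pi]$. In particular, metric spheres are null sets and
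\begin{equation}\label{BG}
\m(B_r(x))\geq\vv_N(r).
\end{equation}
The measure is doubling, and the scale invariant Poincar\'e and Sobolev inequalities hold on all balls, with constants that depend only on an upper bound for $N$ \cite{Ra,HK}.

We write $\ell=\ell(\gamma)$ for the length of a geodesic $\gamma:[0,1]\to X$. The non-branching hypothesis enters only through the next two results.

\begin{theorem}[Cavalletti--Milman \cite{CM}]\label{LY}
Let $X$ be an essentially non-branching $CD(N-1,N)$ space. Any two absolutely continuous probability measures are joined by an optimal dynamical plan $\Pi$ whose marginal at time $t$ has a density $\rho_t$. For suitable versions of the densities and $\Pi$-a.e.\ $\gamma$, the function $J(t)=1/\rho_t(\gamma_t)$ has these properties.
\begin{itemize}
\item[(i)] $J^{1/N}$ is concave on $[0,1]$.
\item[(ii)] If $0<\ell<\pi$, then $J=LY^{N-1}$ on $(0,1)$, where $L$ and $Y$ are positive and continuous, $L$ is concave, and $Y''+\ell^2Y\leq0$ in the sense of distributions.
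\end{itemize}
\end{theorem}

\begin{theorem}[Cavalletti--Mondino--Semola \cite{CMS}]\label{QO}
Let $X$ be an essentially non-branching $CD(N-1,N)$ space. If $f\in W^{1,2}$, $\int f\,d\m=0$ and $\int f^2d\m=1$, then there is $p\in X$ with
\[
\|f-\sqrt{N+1}\cos\de(p,\cdot)\|_{L^2}\leq C\,(2\Ch(f)-N)^{c},
\]
where $C,c>0$ depend only on $N$.
\end{theorem}

\noindent
This is stated in \cite{CMS} for Lipschitz $f$, and it extends by density.

The \emph{genus} of a compact space with a free involution is the least $k$ for which there is a continuous odd map into $\R^k\setminus\{0\}$. The empty set has genus $0$. We set
\[
\lambda_k=\inf_A\ \sup_{f\in A}\ 2\Ch(f),
\]
where $A$ runs over the compact symmetric subsets of the unit sphere of $L^2(\m)$ of genus at least $k+1$. These numbers are eigenvalues of the Laplacian, and they are the usual ones if $\Ch$ is quadratic. See \cite{AHP}, where the index is shifted by one.

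\subsection{Calculus on elliptic spaces}
By Cheeger's theorem \cite{Ch}, almost all of $X$ is covered by countably many Borel sets $U$ with Lipschitz maps $z:X\to\R^n$, called charts, such that every Lipschitz function $f$ has a unique differential at a.e.\ $x\in U$:
\[
f(y)=f(x)+df(x)\big(z(y)-z(x)\big)+o(\de(x,y)).
\]
The pointwise Lipschitz constant defines a norm $|\xi|_x=\lip(\xi\circ z)(x)$ on covectors, and vectors carry the dual norm. Lipschitz functions are dense in $W^{1,2}$. The differential extends to $W^{1,2}$ with the usual calculus rules, $|df|$ is the minimal weak upper gradient, and $\Ch(f)=\frac12\int|df|^2d\m$. The ascending and descending slopes of a Lipschitz function are upper gradients, so both equal $|df|=\lip f$ almost everywhere.

Assume \eqref{ell}. Let $f,g,\zeta$ be Lipschitz and let $S_\delta(t)=\operatorname{dist}(t,\delta\mathbb Z)$. Apply \eqref{ell} to $\zeta S_\delta(f)$ and $\zeta S_\delta(g)$, whose differentials are $\pm\zeta\,df+O(\delta)$ and $\pm\zeta\,dg+O(\delta)$. The signs do not affect the integrands. Letting $\delta\to0$ and varying $\zeta$, we see that \eqref{ell} holds pointwise almost everywhere. Hence almost every point $x$ of a chart is \emph{good}, by which we mean:
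\begin{itemize}
\item[(a)] $H_x=\frac12|\cdot|_x^2$ satisfies \eqref{ell} in place of $\Ch$;
\item[(b)] for every $\xi$, the ascending slope of $\xi\circ z$ at $x$ equals $|\xi|_x$;
\item[(c)] $\de(q,\cdot)$ is differentiable at $x$ for a dense set of points $q$.
\end{itemize}
By (a), the second derivative of $H_x$ along any line of unit speed lies in $[\Lambda^{-1},\Lambda]$. Thus $H_x$ is differentiable, and $\xi\mapsto\xi^\sharp=DH_x(\xi)$ is an odd homogeneous bijection from covectors to vectors with
\begin{equation}\label{mono}
(\xi-\eta)(\xi^\sharp-\eta^\sharp)\geq\Lambda^{-1}|\xi-\eta|^2,\qquad|\xi^\sharp-\eta^\sharp|\leq\Lambda|\xi-\eta|.
\end{equation}
Moreover, $\xi^\sharp$ is the only vector $w$ with $|w|\leq|\xi|$ and $\xi(w)\geq|\xi|^2$. We write $\nabla f=(df)^\sharp$.

\begin{lemma}\label{vel}
Let $f$ be differentiable at a good point $x$, with $|df(x)|\leq\ell$. Suppose that $t_i\downarrow0$, $\de(x_i,x)\leq\ell t_i$ and $\liminf(f(x_i)-f(x))/t_i\geq\ell^2$. Then $|df(x)|=\ell$ and $(z(x_i)-z(x))/t_i\to\nabla f(x)$.
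\end{lemma}
\begin{proof}
The sequence is bounded, and each cluster point $w$ satisfies $|w|\leq\ell$ and $df(w)\geq\ell^2$.
\end{proof}

For an $L^2$ vector field $V$ and $F\in L^1$, we write $\dv V\leq F$ if $-\int d\zeta(V)\,d\m\leq\int\zeta F\,d\m$ for all bounded non-negative $\zeta\in W^{1,2}$. We put $\Delta f=\dv\nabla f$. By \eqref{mono}, $W^{1,2}$ is uniformly convex and $X$ is infinitesimally strictly convex. So Gigli's Laplacian comparison theorem \cite{Gi} applies, and it gives $\Delta u\leq(N-1)\cot u$ on $\{0<u<\pi\}$ for $u=\de(p,\cdot)$. Put
\[
\LL f=f''+(N-1)\cot\cdot f'.
\]
If $f\in C^2[0,\pi]$, $f'\geq0$ and $f'(0)=f'(\pi)=0$, then the chain rule and a cut-off give, on all of $X$,
\begin{equation}\label{lap}
\Delta f(u)\leq(\LL f)(u),\qquad\Delta f(\pi-u)\geq(\LL f)(\pi-u).
\end{equation}

\subsection{Limit spaces}
Let $\MM(N,\Lambda)$ be the class of measured Gromov--Hausdorff limits of essentially non-branching, $\Lambda$-elliptic $CD(N_j-1,N_j)$ spaces with $N_j\to N>1$. Every such sequence has a convergent subsequence, and the limit satisfies $CD(N-1,N)$ \cite{LV,Vi}.

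The limit is also $\Lambda$-elliptic, because the Cheeger energies Mosco converge \cite{GMS}. For the upper bound in \eqref{ell} one takes recovery sequences for $f$ and $g$, and for the lower bound one takes them for $f+g$ and $f-g$. We will not assume that members of $\MM(N,\Lambda)$ are essentially non-branching.

\section{Two-point inequality}

For $a,b\geq0$ and $0<\ell<\pi$ define
\[
I(\ell;a,b)=(a-b)^2+(N-1)\frac{\ell}{\sin\ell}\big((a^2+b^2)\cos\ell-2ab\big).
\]
For $\ell\in\{0,\pi\}$ put $I=+\infty$.

\begin{proposition}\label{two}
Let $X$ be an essentially non-branching, $\Lambda$-elliptic $CD(N-1,N)$ space. Let $\varphi,\chi\in W^{1,2}\cap L^\infty$ and $F,G,Q\in L^\infty$ satisfy
\[
\Delta\varphi\leq F+Q|d\varphi|^2,\qquad\Delta\chi\geq G.
\]
Let $a,b\geq0$ be Lipschitz functions, and let $\theta$ be the essential infimum of
\[
\Theta(x,y)=\varphi(x)-\chi(y)+\tfrac12\de(x,y)^2.
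\]
Then for every $\delta>0$ there are points $x,y$, outside any prescribed null set, such that $\Theta(x,y)\leq\theta+\delta$ and, with $\ell=\de(x,y)$,
\[
b(y)^2G(y)-a(x)^2\big(F(x)+Q(x)\ell^2\big)\leq I\big(\ell;a(x),b(y)\big)+\delta.
\]
\end{proposition}

\begin{proof}
\textbf{1.} Fix a small $\kappa>0$. Among continuous pairs $(\alpha,\beta)$ with $\beta(y)-\alpha(x)\leq\frac12\de(x,y)^2$, minimize $Z_0Z_1$, where
\[
Z_0=\int e^{(\alpha-\varphi)/\kappa}d\m,\qquad Z_1=\int e^{(\chi-\beta)/\kappa}d\m.
\]
Passing to $c$-transforms does not increase the product, and adding a common constant does not change it. So a minimizer exists, with $\alpha$ and $\beta$ both $\pi$-Lipschitz. Put
\[
\rho_0=e^{(\alpha-\varphi)/\kappa}/Z_0,\qquad\rho_1=e^{(\chi-\beta)/\kappa}/Z_1.
\]
Differentiating along the segment to any other admissible pair shows that $(\alpha,\beta)$ solves the Kantorovich dual problem for $\rho_0\m$ and $\rho_1\m$. Let $\Pi$ be the plan of Theorem \ref{LY}. Then $\beta(\gamma_1)-\alpha(\gamma_0)=\ell^2/2$ for $\Pi$-a.e.\ $\gamma$. We have
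\[
\rho_0(\gamma_0)\rho_1(\gamma_1)=\frac{e^{-\Theta(\gamma_0,\gamma_1)/\kappa}}{Z_0Z_1},\qquad
Z_0Z_1\geq\iint e^{-\Theta/\kappa}d\m\,d\m\geq e^{-(\theta+\delta/2)/\kappa}
\]
for small $\kappa$. If $\Theta(\gamma_0,\gamma_1)>\theta+\delta$, one of the two densities is therefore smaller than $e^{-\delta/(4\kappa)}$. Hence
\begin{equation}\label{conc}
\Pi\big(\Theta(\gamma_0,\gamma_1)>\theta+\delta\big)\leq2e^{-\delta/(4\kappa)}.
\end{equation}

\textbf{2.} For $\Pi$-a.e.\ $\gamma$ we have $\alpha\geq\beta(\gamma_1)-\frac12\de(\cdot,\gamma_1)^2$, with equality at $\gamma_0$. So the descending slope of $\alpha$ at $\gamma_0$ is at most $\ell$, and $\alpha(\gamma_t)-\alpha(\gamma_0)\geq\ell^2(t-t^2/2)$. By Lemma \ref{vel}, $|d\alpha|(\gamma_0)=\ell$ for $\Pi$-a.e.\ $\gamma$, and for Lipschitz $h$
\begin{equation}\label{hor}
\frac{h(\gamma_t)-h(\gamma_0)}t\longrightarrow dh(\nabla\alpha)(\gamma_0)\quad\text{in }L^1(\Pi)\text{ as }t\downarrow0.
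\end{equation}
By Theorem \ref{LY}(i), the densities $\rho_t$ are bounded uniformly in $t$. The difference quotients thus have $L^1(\Pi)$-norm at most a constant times $\|dh\|_{L^2}$, and \eqref{hor} extends to all $h\in W^{1,2}$.

The function $j(t)=-\log\rho_t(\gamma_t)$ is concave, and $j(0)$ and $j(1)$ are bounded. Let $A$ be positive and Lipschitz, and let $h=\log(A\rho_0)$. Then
\[
j(t)-j(0)=h(\gamma_0)-h(\gamma_t)+\log\frac{(A\rho_0)(\gamma_t)}{A(\gamma_0)\rho_t(\gamma_t)}.
\]
Multiply by $A(\gamma_0)$ and integrate. The last term contributes at most $0$, since $\log s\leq s-1$. Dividing by $t$ and using monotone convergence and \eqref{hor}, we get
\begin{equation}\label{jac}
\int A(\gamma_0)\,j'(0)\,d\Pi\leq-\int d(A\rho_0)(\nabla\alpha)\,d\m.
\end{equation}
In particular $j'(0)$ is integrable, and $j$ is continuous at $0$. By approximation, \eqref{jac} also holds for $A=a^2$.

\textbf{3.} Let $\omega=|d(\alpha-\varphi)|$. We have $d\rho_0=\kappa^{-1}\rho_0\,d(\alpha-\varphi)$ and $\big||d\varphi|^2-|d\alpha|^2\big|\leq2\pi\omega+\omega^2$. Write $\nabla\alpha=\nabla\varphi+(\nabla\alpha-\nabla\varphi)$, and use the hypothesis on $\varphi$ together with \eqref{mono}. This gives
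\begin{align*}
-\int d(a^2\rho_0)(\nabla\alpha)\,d\m\leq{}&\int a^2\big(F+Q|d\alpha|^2\big)\rho_0\,d\m\\
&+\int\Big(Ca\omega+Ca^2\omega^2-\frac{a^2\omega^2}{\Lambda\kappa}\Big)\rho_0\,d\m,
\end{align*}
where $C$ denotes constants independent of $\kappa$. For small $\kappa$ the last integral is at most $C\kappa$. The same reasoning applies to the reversed plan, with $(-\chi,-\beta)$ in place of $(\varphi,\alpha)$. We conclude that $\int D\,d\Pi\leq C\kappa$, where
\[
D=b^2G-a^2(F+Q\ell^2)-\big(b^2j'(1)-a^2j'(0)\big).
\]
Here $a,F,Q$ are evaluated at $\gamma_0$, and $b,G$ at $\gamma_1$.

\textbf{4.} A positive concave function $L$ on $[0,1]$ satisfies
\[
b^2\frac{L'(1)}{L(1)}-a^2\frac{L'(0)}{L(0)}\leq a^2+b^2-a^2\frac{L(1)}{L(0)}-b^2\frac{L(0)}{L(1)}\leq(a-b)^2.
\]
Applied to $J^{1/N}$, this shows that $D\geq-C$.

If $0<\ell<\pi$, the factors $L$ and $Y$ of Theorem \ref{LY}(ii) extend continuously and positively to $[0,1]$. We have $Y(t)\sin\ell\geq Y(0)\sin((1-t)\ell)+Y(1)\sin(t\ell)$, and so in the same way
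\[
b^2\frac{Y'(1)}{Y(1)}-a^2\frac{Y'(0)}{Y(0)}\leq\frac\ell{\sin\ell}\big((a^2+b^2)\cos\ell-2ab\big).
\]
Thus $b^2j'(1)-a^2j'(0)\leq I(\ell;a,b)$. If the proposition failed, then $D>\delta$ for $\Pi$-a.e.\ $\gamma$ outside the set in \eqref{conc}. As $D\geq-C$, this contradicts $\int D\,d\Pi\leq C\kappa$ for small $\kappa$.
\end{proof}

We will apply the proposition to small perturbations of functions of the distance. The next lemma provides them. Its constants do not depend on the perturbed function or on the size of the perturbation.

\begin{lemma}\label{bump}
There is $C_0=C_0(N,\Lambda)$, and for each $M\geq4C_0^2$ there is $c=c(N,\Lambda,M)\in(0,1]$, with the following property. Let $X$ be a $\Lambda$-elliptic $CD(0,N)$ space, $U\in W^{1,2}$, $\eps\neq0$ and $B=B_r(y)$. Then there is $w\in W^{1,2}$ with $0\leq w\leq1$ and
\begin{equation}\label{res}
\Delta(U+\eps w)-\Delta U=\eps Mr^{-2}(w-1_B),
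\end{equation}
such that, almost everywhere,
\[
w\geq1-\frac{C_0}{\sqrt M}\ \text{ on }B_{r/4}(y),\qquad w\leq\frac{C_0}{\sqrt M}\ \text{ outside }B_{2r}(y),\qquad w\geq c\ \text{ on }B_{3r}(y).
\]
\end{lemma}

\begin{proof}
Let $w$ minimize the convex, coercive functional
\[
\eps^{-2}\Big(\Ch(U+\eps w)-\eps\int dw(\nabla U)\,d\m\Big)+\frac M{2r^2}\int(w-1_B)^2d\m.
\]
Then $V=(\nabla(U+\eps w)-\nabla U)/\eps$ satisfies $\dv V=Mr^{-2}(w-1_B)$, which is \eqref{res}. By \eqref{mono},
\begin{equation}\label{struct}
|V|\leq\Lambda|dw|,\qquad dw(V)\geq\Lambda^{-1}|dw|^2.
\end{equation}
Testing with $(w-1)^+$ and $w^-$ gives $0\leq w\leq1$.

We recall Moser's estimate. Suppose that a pair $(h,V')$ satisfies \eqref{struct}, that $h\geq0$ is bounded, and that $\dv V'\geq-K\varrho^{-2}h$ in a ball of radius $2\varrho$. Testing with $\zeta^2h^{2q-1}$ for $q\geq1$, and iterating with the Sobolev inequality, bounds $h^2$ on the concentric ball of radius $\varrho$ by $C(N,\Lambda,K)$ times its mean over the larger ball.

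On $B$, the function $h=1-w$ satisfies $\dv(-V)=Mr^{-2}h$. Testing with $\zeta^2h$ shows that the mean of $h^2$ over $B_{r/2}(y)$ is at most $C(N,\Lambda)/M$. Moser's estimate with $K=0$ gives the first bound. The same argument for $h=w$, on balls $B_r(x)$ with $x\notin B_{2r}(y)$, gives the second.

For the third bound, let $h=\log(6/(w+\delta))\geq1$ and $V'=-V/(w+\delta)$, where $0<\delta\leq1$. This pair satisfies \eqref{struct}, and
\[
\dv V'\geq\Lambda^{-1}|dh|^2-Mr^{-2}.
\]
Testing with $\zeta^2$ bounds the mean of $r^2|dh|^2$ over $B_{6r}(y)$. Since $h\leq\log12$ on $B_{r/4}(y)$, the Poincar\'e inequality bounds the mean of $h^2$ over $B_{6r}(y)$. Moser's estimate now gives $h\leq C(N,\Lambda,M)$ on $B_{3r}(y)$. Let $\delta\to0$.
\end{proof}

\section{A Lipschitz comparison result}

In this section and the next, $X\in\MM(N,\Lambda)$. A point $p$ is a \emph{pole} if there is a point $p^*$ with $\de(p,p^*)=\pi$. Let $P$ be the compact set of poles.

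If $p\in P$, the balls $B_r(p)$ and $B_{\pi-r}(p^*)$ are disjoint, and by \eqref{BG} their union has full measure. Hence
\begin{equation}\label{pole}
\m(B_r(p))=\vv_N(r),\qquad\de(p,x)+\de(x,p^*)=\pi\quad\text{for all }x\in X.
\end{equation}
So $p^*$ is unique, and $*$ is an isometric involution of $P$. Conversely, if $\m(B_r(p))=\vv_N(r)$ for all $r<\pi$, then $p$ is a pole.

Fix $p\in P$ and put $u=\de(p,\cdot)$. A \emph{meridian} is a unit speed geodesic from $p$ to $p^*$. By \eqref{pole}, every point lies on a meridian.

\begin{theorem}\label{lipthm}
Every point other than $p$ and $p^*$ lies on exactly one meridian. Let $\sigma_y$ be the meridian through $y\in X'=\{u=\pi/2\}$. There is $C=C(N,\Lambda)$ such that
\begin{equation}\label{comp}
C^{-1}\sin s\cdot\de(y,y')\leq\de(\sigma_y(s),\sigma_{y'}(s))\leq C\sin s\cdot\de(y,y').
\end{equation}
The map $(s,y)\mapsto\sigma_y(s)$ is a $C$-bi-Lipschitz homeomorphism from the spherical suspension of $(X',\de)$ onto $X$. It sends $d\vv_N\otimes\m'$ to $\m$, for some probability measure $\m'$ on $X'$.
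\end{theorem}

We study the relations that correspond to the M\"obius dilations of the sphere. Let $T_\tau$ be the flow of $\sin s\,\partial_s$ on $[0,\pi]$, so that
\[
\tan\frac{T_\tau(s)}2=e^\tau\tan\frac s2,\qquad T_\tau'(s)=\frac{\sin T_\tau(s)}{\sin s}\in[e^{-|\tau|},e^{|\tau|}].
\]
Define the closed relation
\[
\mathcal R_\tau=\{(x,y):u(y)=T_\tau(u(x)),\ \de(x,y)=|u(y)-u(x)|\}.
\]

\begin{lemma}\label{step}
There is $A=A(N,\Lambda)$ with the following property. For every $\tau>0$ and every compact $K\subset(0,\pi)$ there is $r_0>0$ such that, whenever
\[
(x_0,y_0)\in\mathcal R_\tau,\qquad s_0=u(x_0)\in K,\qquad 0<r\leq r_0,\qquad\de(y_0,y_1)\leq2r,
\]
there is $(x,y)\in\mathcal R_\tau$ with $\de(y,y_1)\leq r$ and $\de(x,x_0)\leq2Ar/T_\tau'(s_0)$.
\end{lemma}

\begin{proof}
Write $T=T_\tau$ and $R=Ar/T'(s_0)$, with $A$ to be chosen. Constants $C'$ may depend on $N,\tau,K$, but not on $r$ or on the parameter $\eps$ introduced below.

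\textbf{1.} Define $f$ and $g$ on $[0,\pi]$ by $f(0)=g(0)=0$ and
\[
f'(s)=T(s)-s,\qquad g'(t)=t-T^{-1}(t).
\]
Both are admissible in \eqref{lap}. The function $E(s,t)=f(s)-g(t)+\frac12(t-s)^2$ has $\partial_sE=T(s)-t$ and $\partial_tE=T^{-1}(t)-s$. Hence it vanishes on the graph of $T$, and $E\geq\frac12e^{-\tau}(t-T(s))^2$. With $s=u(x)$, $t=u(y)$ and $\ell=\de(x,y)$, put
\begin{equation}\label{excess}
e(x,y)=f(s)-g(t)+\tfrac12\ell^2=E(s,t)+\tfrac12\big(\ell^2-(t-s)^2\big).
\end{equation}
Then $e\geq0$, and its zero set is $\mathcal R_\tau$.

\textbf{2.} For $0<s<t<\pi$ let
\[
\mathcal D(s,t)=I(t-s;\sin s,\sin t)-\sin^2t\,\LL g(t)+\sin^2s\,\LL f(s).
\]
We claim that $\mathcal D$ vanishes on the graph of $T$. There, with $a=\sin s$, $b=\sin t$ and $\ell=t-s$, we have $f'(s)=g'(t)=\ell$, $f''(s)=b/a-1$ and $g''(t)=1-a/b$. The claim follows from
\[
b^2g''(t)-a^2f''(s)=(a-b)^2,\qquad\frac{(a^2+b^2)\cos\ell-2ab}{\sin\ell}=b\cos t-a\cos s.
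\]
Put $q(s)=\partial_t\mathcal D(s,T(s))/(2f'(s)\sin^2s)$. By Taylor's formula,
\begin{equation}\label{taylor}
\mathcal D(s,t)+\sin^2s\;q(s)\big(f'(s)^2-(t-s)^2\big)\leq C'(t-T(s))^2
\end{equation}
for $s$ near $K$ and $t$ near $T(s)$.

To produce the term with $q$ we use a reparametrization. Choose a smooth $\Psi:\R\to\R$ with $\frac12\leq\Psi'\leq2$, with second and third derivatives bounded by $C'$, and with
\[
(\Psi''/\Psi')(f(s))=q(s)\qquad\text{for }|s-s_0|\leq1/C'.
\]
We take $r_0$ so small that this interval contains $[s_0-2R,s_0+2R]$.

\textbf{3.} Suppose that the conclusion fails. Then $e$ has a positive minimum on $\bar B_{2R}(x_0)\times\bar B_r(y_1)$. Let $\eps>0$ be smaller than this minimum.

Let $X_j\to X$ be a sequence as in the definition of $\MM(N,\Lambda)$, realized in one compact metric space. Choose points $p_j,p_j^*,x_{0,j},y_{0,j},y_{1,j}$ of $X_j$ converging to $p,p^*,x_0,y_0,y_1$. Put $u_j=\de(p_j,\cdot)$, $\tilde u_j=\pi-\de(p_j^*,\cdot)$ and
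\[
e_j(x,y)=f(u_j(x))-g(\tilde u_j(y))+\tfrac12\de(x,y)^2.
\]
Then $u_j\to u$, $\tilde u_j\to u$ and $e_j\to e$ uniformly. On $X_j$, the quantities $\LL$ and $I$ are formed with $N_j$.

We use Lemma \ref{bump} on $X_j$, with dimension bound $N+1$. Let $M_1=4C_0^2$, let $c$ be the corresponding constant, and let $M_2=(32C_0/c)^2$. Define $\chi$ and $\varphi$ by
\[
\chi=g(\tilde u_j)+\eps w_1,\qquad\Psi(\varphi)=\Psi(f(u_j))+4\eps(1-w_2).
\]
Here $w_1$ comes from the lemma with $U=g(\tilde u_j)$, parameters $\eps,M_1$ and ball $B_r(y_{1,j})$. Likewise $w_2$ comes from $U=\Psi(f(u_j))$, parameters $-4\eps,M_2$ and ball $B_R(x_{0,j})$. By \eqref{lap}, \eqref{res} and the chain rule, $\Delta\chi\geq G$ and $\Delta\varphi\leq F+Q|d\varphi|^2$, where
\begin{gather*}
G=\LL g(\tilde u_j)+\eps M_1r^{-2}\big(w_1-1_{B_r(y_{1,j})}\big),\\
F=\frac{\LL(\Psi\circ f)(u_j)+4\eps M_2R^{-2}}{\Psi'(\varphi)},\qquad Q=-\frac{\Psi''(\varphi)}{\Psi'(\varphi)}.
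\end{gather*}
The function $\psi=\varphi-f(u_j)$ takes values in $[0,8\eps]$. It is at most $c\eps/4$ on $B_{R/4}(x_{0,j})$, and at least $3\eps/2$ outside $B_{2R}(x_{0,j})$.

\textbf{4.} We have $\Theta(x,y)=e_j(x,y)+\psi(x)-\eps w_1(y)$. Looking near $(x_{0,j},y_{0,j})$, we find that its essential infimum is at most $-\frac34c\eps+o(1)$ as $j\to\infty$. Apply Proposition \ref{two} with $a=\sin u_j$, $b=\sin\tilde u_j$ and $\delta=1/j$. For large $j$, the resulting points $x_j,y_j$ have $\Theta(x_j,y_j)\leq-c\eps/2$. Since $e_j\geq-o(1)$, it follows that
\[
w_1(y_j)\geq c/3,\qquad e_j(x_j,y_j)\leq\eps,\qquad x_j\in B_{2R}(x_{0,j}).
\]
Pass to a subsequence with $(x_j,y_j)\to(x,y)$. Then $e(x,y)\leq\eps$ and $\de(x,x_0)\leq2R$. By the choice of $\eps$ we have $\de(y,y_1)>r$, so the indicator function in $G(y_j)$ vanishes for large $j$.

Let $s=u(x)$, $t=u(y)$ and $\ell=\de(x,y)$. For small $\eps$, \eqref{excess} gives
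\[
(t-T(s))^2\leq C'\eps,\qquad0\leq\ell-(t-s)\leq C'\eps,
\]
and $\ell$ stays away from $0$ and $\pi$. As $0\leq\psi\leq8\eps$, the inequality of Proposition \ref{two} becomes in the limit
\begin{align*}
&\sin^2t\Big(\LL g(t)+\frac{\eps M_1c}{3r^2}\Big)-\sin^2s\Big(\LL f(s)+q(s)\big(f'(s)^2-\ell^2\big)+\frac{8\eps M_2}{R^2}\Big)\\
&\qquad\leq I(\ell;\sin s,\sin t)+C'\eps.
\end{align*}
Replace $\ell$ by $t-s$, use \eqref{taylor} and divide by $\eps$. We obtain
\[
\frac{M_1c\,\sin^2t}{3r^2}-\frac{8M_2\sin^2s}{R^2}\leq C'.
\]
If $r_0$ and $\eps$ are small, then $\sin t\geq\frac12\sin T(s_0)$ and $\sin s\leq2\sin s_0$. Hence
\[
\frac{\sin^2T(s_0)}{r^2}\Big(\frac{M_1c}{12}-\frac{32M_2}{A^2}\Big)\leq C'.
\]
Choose $A=A(N,\Lambda)$ so that the bracket is positive. For small $r_0$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lipthm}]
\textbf{1.} Let $S_\tau(y)=\{x:(x,y)\in\mathcal R_\tau\}$. This is a non-empty compact set. Take $\tau>0$, $y_0\notin\{p,p^*\}$, $x_0\in S_\tau(y_0)$ and $y_1$ near $y_0$. Apply Lemma \ref{step} repeatedly with the fixed target $y_1$ and the radii $2^{-i}\de(y_0,y_1)$, $i\geq1$. The resulting pairs converge, and we obtain $x_1\in S_\tau(y_1)$ with
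\[
\de(x_0,x_1)\leq3A\,T_{-\tau}'(u(y_0))\,\de(y_0,y_1).
\]
Since $r_0$ is locally uniform, the roles of $y_0$ and $y_1$ can be exchanged. So, for the Hausdorff distance on sets,
\begin{equation}\label{lipS}
\lip S_\tau(y)\leq4A\,T'_{-\tau}(u(y)).
\end{equation}
We may assume $A\geq1$, and then this is also true at $p$ and $p^*$. Exchanging $p$ and $p^*$ gives \eqref{lipS} for $\tau<0$. As $X$ is geodesic, $S_\tau$ is $4Ae^{|\tau|}$-Lipschitz.

\textbf{2.} We show that $S_\tau$ is single-valued. For a Lipschitz function $h$ and $\tau\geq0$, put $h_\tau(y)=\min_{S_\tau(y)}h$. This function is Lipschitz by Step 1, and $h_{\tau+\delta}(y)=\min_{S_\delta(y)}h_\tau$ for $\delta>0$. By Lemma \ref{vel} applied to $-u$, at almost every $y$ we have
\[
z(x)-z(y)=\delta\,\nabla(\cos u)(y)+o(\delta)\qquad\text{uniformly in }x\in S_\delta(y).
\]
Hence, for each $\tau$, the right derivative of $h_\tau$ in $\tau$ is $dh_\tau(\nabla\cos u)$ almost everywhere. The same holds for the oscillation $k_\tau=-(-h)_\tau-h_\tau\geq0$ of $h$ on $S_\tau(\cdot)$. The function $\tau\mapsto\int k_\tau\,d\m$ is locally Lipschitz, and \eqref{lap} with $f=-\cos$ gives
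\[
\frac{d^+}{d\tau}\int k_\tau\,d\m=\int dk_\tau(\nabla\cos u)\,d\m\leq N\int k_\tau\cos u\,d\m\leq N\int k_\tau\,d\m.
\]
Since $k_0=0$ and $k_\tau$ is continuous, $k_\tau$ vanishes everywhere. So $S_\tau(y)$ is a point for all $\tau\geq0$, and by symmetry for all $\tau$. This is the uniqueness of meridians.

\textbf{3.} By symmetry it suffices to prove \eqref{comp} for $0<s\leq\pi/2$. Let $e^{-\tau}=\tan(s/2)$, a number between $\frac12\sin s$ and $\sin s$. Then $\sigma_y(s)=S_\tau(y)$. The lower bound holds because $S_{-\tau}$ is $4Ae^\tau$-Lipschitz. If $\de(y,y')\leq\pi/2$, a geodesic from $y$ to $y'$ stays in $\{u\leq3\pi/4\}$. There $T'_{-\tau}\leq7e^{-\tau}$, and \eqref{lipS} gives the upper bound. Otherwise the trivial bound $2s$ suffices.

By the triangle inequality, $\de(\sigma_y(s),\sigma_{y'}(s'))$ is now comparable to
\[
|s-s'|+\min\{\sin s,\sin s'\}\,\de(y,y').
\]
The distance of the spherical suspension is comparable to the same expression.

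\textbf{4.} Laplacian comparison from $p$ and from $p^*$ gives
\begin{equation}\label{exact}
\Delta u=(N-1)\cot u\qquad\text{on }X\setminus\{p,p^*\}.
\end{equation}
Extend a Lipschitz function $h$ on $X'$ so that it is constant along meridians. Then $dh(\nabla u)=0$ almost everywhere, by Lemma \ref{vel}. Testing \eqref{exact} with $\zeta(u)h$, where $\zeta\in C_c^\infty(0,\pi)$, gives $\int h\,(\zeta'+(N-1)\cot\cdot\zeta)(u)\,d\m=0$. Thus $u_\#(h\m)$ is a multiple of $d\vv_N$ for every $h$, and $\m$ is a product.
\end{proof}

\begin{corollary}\label{init}
Let the pole $p$ be a good point of a chart $z$. Then
\[
\dot\sigma_y=\lim_{s\downarrow0}\frac{z(\sigma_y(s))-z(p)}s
\]
exists uniformly in $y\in X'$. The map $y\mapsto\dot\sigma_y$ sends $X'$ onto the unit sphere of $|\cdot|_p$. It is Lipschitz, with a constant that depends only on $N$, $\Lambda$ and the Lipschitz constant of $z$. If $q$ is an interior point of $\sigma_y$ and $\de(q,\cdot)$ is differentiable at $p$, then $\dot\sigma_y=-\nabla\de(q,\cdot)(p)$.
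\end{corollary}

\begin{proof}
The last statement is Lemma \ref{vel}. By (c), it gives convergence to a unit vector for a dense set of points $y$. By \eqref{comp}, the difference quotients are uniformly Lipschitz in $y$, so they converge uniformly. Now (b) gives $\max_y\xi(\dot\sigma_y)=1$ for each unit covector $\xi$. Hence $\xi^\sharp$ lies in the image.
\end{proof}

\section{Spaces of maximal radius}

\begin{proposition}\label{mfd}
If $\m(P)>0$, then $N$ is an integer and $X$ is bi-Lipschitz homeomorphic to $\Sp^N$.
\end{proposition}

\begin{proof}
In this proof $\|\cdot\|$ is the Euclidean norm. By Corollary \ref{init}, every good pole $p$ has $\liminf_{x\to p}\|z(x)-z(p)\|/\de(x,p)>0$. So there are a chart $z:X\to\R^n$, a number $\delta>0$, and a set $P_0$ of good poles of that chart with $\m(P_0)>0$, such that
\[
\|z(x)-z(p)\|\geq\delta\,\de(x,p)\qquad\text{for }p\in P_0,\ x\in B_\delta(p).
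\]
Let $p\in P_0$ be a density point. By doubling, every point at distance $s$ from $p$ is within $o(s)$ of $P_0$. Therefore
\[
\|z(\sigma_y(s))-z(\sigma_{y'}(s))\|\geq\delta\,\de(\sigma_y(s),\sigma_{y'}(s))-o(s).
\]
By \eqref{comp}, $y\mapsto\dot\sigma_y$ is a bi-Lipschitz map of $X'$ onto the unit sphere of a norm on $\R^n$. By Theorem \ref{lipthm}, $X$ is bi-Lipschitz homeomorphic to $\Sp^n$. Finally, $\HH^N(X)<\infty$ by \eqref{BG}, and $\HH^N(P)>0$ by \eqref{pole}. So $n=N$.
\end{proof}

\begin{theorem}\label{radius}
If $X\in\MM(N,\Lambda)$ and every point is a pole, then $N$ is an integer and $X$ is the round sphere $\Sp^N$ with its normalized volume.
\end{theorem}

For the rest of the section assume $P=X$, and write $n=N\geq2$. We identify $X$ with the smooth oriented manifold $\Sp^n$ by Proposition \ref{mfd}. By \eqref{pole}, $\m$ is comparable to Lebesgue measure. By Rademacher's theorem, smooth coordinates are charts in Cheeger's sense. We use only positively oriented ones.

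Let $K_x$ and $K_x^\circ$ be the unit balls of vectors and covectors at $x$, and let $|K_x|$ and $|K_x^\circ|$ be their volumes in coordinates. The symplectic volume of the unit codisc bundle is
\[
\mathcal V=\int_X|K_x^\circ|\,dx.
\]
The norm is only known to depend measurably on $x$. Nevertheless, Weinstein's integrality theorem remains true.

\begin{proposition}\label{wein}
The number $n!\,\mathcal V/(2\pi)^n$ is an even integer.
\end{proposition}

\begin{proof}
We work on the open $2n$-manifold $W=\{(x,y):0<\de(x,y)<\pi\}$, with the Lipschitz function $\ell=\de(x,y)$. All forms below have locally bounded coefficients and locally bounded distributional exterior derivative. The Leibniz rule and Stokes' theorem hold for such forms, by mollification.

\textbf{1.} \emph{The geodesic flow.} For $(x,y)\in W$, let $\gamma_{xy}$ be the meridian from $x$ through $y$, extended to $\R$ by $\gamma_{xy}(t+\pi)=\gamma_{xy}(t)^*$. Every arc of length $\pi$ joins antipodal points, so it is a meridian. Hence $\gamma_{xy}$ is an isometrically embedded circle of length $2\pi$, and $\gamma_{yx}(t)=\gamma_{xy}(\ell-t)$. By Theorem \ref{lipthm}, $\gamma_{xy}(t)$ is locally Lipschitz in $y$, uniformly in $x$ and $t$. By the last identity, the same holds in $x$. So
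\[
\Phi_t(x,y)=\big(\gamma_{xy}(t),\gamma_{xy}(t+\ell)\big)
\]
is a locally Lipschitz circle action on $W$. The reversal $\iota(x,y)=(x,\gamma_{xy}(-\ell))$ is a continuous involution without fixed points. By Corollary \ref{init}, the right derivative
\[
\mathcal X=\frac{d^+}{dt}\Big|_{t=0}\Phi_t(x,y)=(\dot\gamma_{xy},\dot\gamma_{yx^*})
\]
exists whenever $x$ and $y$ are good. Here the dot denotes the initial velocity.

\textbf{2.} \emph{The Liouville form.} Let $\vartheta=-\sum_i\partial_{x_i}\ell\,dx^i$. For good $x$, define the unit covector $\xi(x,y)$ by $\xi(x,y)^\sharp=\dot\gamma_{xy}$. By Corollary \ref{init}, $\xi=-\partial_x\ell$ almost everywhere. By the same corollary and \eqref{mono}, $\xi(x,y)$ is locally Lipschitz in $y$, locally uniformly in $x$. Therefore the distributional derivatives $\partial_{x_i}\partial_{y_j}\ell$ are locally bounded, and
\[
d\vartheta=\sum_{i,j}\partial_{x_i}\partial_{y_j}\ell\;dx^i\wedge dy^j.
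\]
The covector $\xi(x,y)$ does not change when $y$ moves along $\gamma_{xy}$. Likewise $\xi(y,x)$ does not change when $x$ moves along it. Hence, almost everywhere,
\begin{equation}\label{reeb}
\vartheta(\mathcal X)=1,\qquad d\vartheta(\mathcal X,\cdot)=0,\qquad d\ell(\mathcal X)=0.
\end{equation}

\textbf{3.} \emph{Its volume.} Fix $\zeta\in C_c^\infty(0,\pi)$ with $\int\zeta=1$. We claim that
\begin{equation}\label{vol}
\int_W\zeta(\ell)\,d\ell\wedge\vartheta\wedge(d\vartheta)^{n-1}=\pm\,n!\,\mathcal V.
\end{equation}
Put $\eta=\ell\xi=-\partial_x(\ell^2/2)$. Then $d(\ell\vartheta)=\sum\partial_{y_j}\eta_i\,dy^j\wedge dx^i$. Taking the $n$-th power gives
\[
n\,\ell^{n-1}d\ell\wedge\vartheta\wedge(d\vartheta)^{n-1}=\pm\,n!\det(\partial_y\eta)\,dx\wedge dy,
\]
with a sign that depends only on $n$.

Fix a good point $x$. Our coordinates are bi-Lipschitz, so by \eqref{comp} distinct meridians from $x$ have distinct initial velocities. With Corollary \ref{init}, this shows that $\eta(x,\cdot)$ extends to a homeomorphism from $X\setminus\{x^*\}$ onto the interior of $\pi K_x^\circ$.

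This homeomorphism preserves orientation. Indeed, on a small coordinate sphere around $x$, the maps $y\mapsto(\gamma_{xy}(s\ell)-x)/s$ for $s\in(0,1]$ give a homotopy without zeros from $y-x$ to $\ell\dot\gamma_{xy}$. The linear homotopy from $\ell\dot\gamma_{xy}$ to $\eta$ has no zeros either, since their pairing is $\ell^2$. So $\det\partial_y\eta\geq0$ almost everywhere. By the area formula, the integral in \eqref{vol} equals
\[
\pm(n-1)!\int_X\int_{\R^n}\zeta(|\eta|_x)\,|\eta|_x^{1-n}\,d\eta\,dx=\pm\,n!\,\mathcal V.
\]

\textbf{4.} \emph{An equivariant map.} For a Lipschitz function $h:X\to\R$ put
\[
\hat h(x,y)=\int_0^{2\pi}h(\gamma_{xy}(t))\,e^{-it}\,dt.
\]
This function is locally Lipschitz on $W$. It satisfies $\hat h\circ\Phi_t=e^{it}\hat h$, and $\hat h\circ\iota$ is the complex conjugate of $\hat h$. For each $w\in W$, the real linear map $h\mapsto\hat h(w)$ is onto $\mathbb C$. As $\{\ell=\pi/2\}$ is compact, there is a space $\mathcal F$ of Lipschitz functions, of finite dimension $D$, on which all these maps are onto.

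It follows that the set
\[
\{(w,h_2,\dots,h_n)\in W\times\mathcal F^{n-1}:\hat h_2(w)=\dots=\hat h_n(w)=0\}
\]
is locally a Lipschitz graph of dimension $(n-1)D+2$. By the coarea inequality, for almost every $(h_2,\dots,h_n)$ the common zero set in $W$ has locally finite $\HH^2$-measure. Fix such a choice.

The zero set is a disjoint union of surfaces $\{(\gamma(t),\gamma(t+\ell))\}$, one for each oriented circle $\gamma$ on which $\hat h_2,\dots,\hat h_n$ vanish. Each of these surfaces has a definite amount of $\HH^2$-measure in the compact set $\{\pi/4\leq\ell\leq\pi/2\}$. So there are only finitely many such circles. Choose $h_1\in\mathcal F$ with $\hat h_1\neq0$ on all of them, and put
\[
Z=\frac{(\hat h_1,\dots,\hat h_n)}{\|(\hat h_1,\dots,\hat h_n)\|}:W\longrightarrow\Sp^{2n-1}\subset\mathbb C^n.
\]
The map $(\ell,Z):W\to(0,\pi)\times\Sp^{2n-1}$ is proper and locally Lipschitz. The preimage of the point $(\pi/2,(1,0,\dots,0))$ is finite, and $\iota$ acts freely on it. Since $Z\circ\iota=\bar Z$, the local degrees at $w$ and $\iota(w)$ agree up to sign. Hence $\deg(\ell,Z)$ is even.

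\textbf{5.} \emph{Comparison.} Let $\vartheta_{\rm st}$ be the standard contact form on $\Sp^{2n-1}$, whose Reeb flow is multiplication by $e^{it}$. Its contact volume is $(2\pi)^n$. By equivariance, $\vartheta_0=Z^*\vartheta_{\rm st}$ satisfies \eqref{reeb} as well. With $\Sigma_k=\sum_{i=0}^k(d\vartheta)^i\wedge(d\vartheta_0)^{k-i}$ we have
\[
\vartheta\wedge(d\vartheta)^{n-1}-\vartheta_0\wedge(d\vartheta_0)^{n-1}=(\vartheta-\vartheta_0)\wedge\Sigma_{n-1}+d\big(\vartheta\wedge\vartheta_0\wedge\Sigma_{n-2}\big).
\]
Multiply by the closed, compactly supported form $\zeta(\ell)\,d\ell$ and integrate. The exact term contributes nothing. The first term on the right gives a form of top degree that is annihilated by $\mathcal X\neq0$, so it vanishes almost everywhere. By \eqref{vol},
\[
\pm\,n!\,\mathcal V=\int_W\zeta(\ell)\,d\ell\wedge Z^*\big(\vartheta_{\rm st}\wedge(d\vartheta_{\rm st})^{n-1}\big)=(2\pi)^n\deg(\ell,Z).\qedhere
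\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{radius}]
\textbf{1.} By Kirchheim's theorem \cite{Ki}, at almost every $x$ the function $w\mapsto\de(x,x+w)$ agrees with a norm up to $o(w)$. The unit ball of this norm is $K_x$. If $\m=\varrho\,dx$, then \eqref{pole} gives
\[
\varrho(x)\,|K_x|=\lim_{r\to0}\frac{\vv_n(r)}{r^n}=\frac{\omega_n}{s_n}\quad\text{a.e.},\qquad\text{so}\qquad\int_X\frac{dx}{|K_x|}=\frac{s_n}{\omega_n}.
\]
The Blaschke--Santal\'o inequality says that an origin-symmetric convex body satisfies $|K|\,|K^\circ|\leq\omega_n^2$, with equality only for ellipsoids \cite{MP}. Hence
\[
0<\mathcal V\leq\omega_ns_n=\frac{2\,(2\pi)^n}{n!}.
\]
By Proposition \ref{wein}, equality holds. So almost every $K_x$ is an ellipsoid, and $\Delta$ is linear and symmetric.

\textbf{2.} We are now in the setting of \cite{Ke2}, but it is quick to finish directly. Let $k_q=\cos\de(q,\cdot)$. Since $k_q=-k_{q^*}$, \eqref{lap} gives $\Delta k_q=-nk_q$. Fix $p$, and let $\bar k(s)=\int k_q(\sigma_y(s))\,d\m'(y)$ be the spherical mean of $k_q$ around $p$. By \eqref{exact} and the symmetry of $\Delta$, we have $\LL\bar k=-n\bar k$ on $(0,\pi)$. As $n\geq2$, the bounded solutions of this equation are the multiples of $\cos$. So $\bar k=k_q(p)\cos$, and
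\[
(n+1)\int k_p\,k_q\,d\m=\cos\de(p,q).
\]
Thus $(n+1)\cos\de$ is the kernel of an orthogonal projection of trace $n+1$. The map $p\mapsto\sqrt{n+1}\,k_p$ embeds $X$ isometrically in the unit sphere of its range, which is a round $\Sp^n$. By invariance of domain, the embedding is onto. By \eqref{pole}, $\m$ is the normalized volume.
\end{proof}

\section{Proof of the main theorem}

It remains to pass from eigenvalues and from volume to poles. Eigenfunctions do not form a linear space, so we use the genus of $(P,*)$ in place of a dimension.

\begin{lemma}\label{genus}
Let $X_j$ be essentially non-branching $CD(N-1,N)$ spaces that converge to $X$. If $k\geq1$ and $\lambda_k(X_j)\to N$, then the set of poles of $X$ has genus at least $k$.
\end{lemma}

\begin{proof}
Intersect an almost optimal set for $\lambda_k(X_j)$ with the hyperplane of functions of mean zero. This lowers the genus by at most one. We obtain sets $A_j$ of genus at least $k$ with $\sup_{A_j}2\Ch\to N$.

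Realize all the spaces in one compact metric space. Let $\mathcal B$ be the set of signed measures on it of total variation at most $\sqrt{N+1}$. It is compact and metrizable in the weak topology. If $f_j\in A_j$, then by Theorem \ref{QO} every limit point of $f_j\m_j$ has the form $\mu_p=\sqrt{N+1}\cos\de(p,\cdot)\,\m$, and it has total mass zero. Since
\[
\int\cos\de(p,\cdot)\,d\m=\int_0^\pi\big(\m(B_r(p))-\vv_N(r)\big)\sin r\,dr,
\]
\eqref{BG} shows that $p$ is a pole.

The map $p\mapsto\mu_p$ is an odd embedding of $P$ in $\mathcal B$. Suppose there were a continuous odd map $P\to\R^{k-1}\setminus\{0\}$. By Tietze's theorem and antisymmetrization, it extends to a continuous odd map $\mathcal B\to\R^{k-1}$. For large $j$, the extension has no zero on $\{f\m_j:f\in A_j\}$. This contradicts the bound on the genus of $A_j$.
\end{proof}

\begin{lemma}\label{all}
Let $X\in\MM(N,\Lambda)$. If $P$ has genus at least $k$ for an integer $k\geq N+1$, then $P=X$.
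\end{lemma}

\begin{proof}
Suppose that $\m(P)=0$. By \eqref{BG} and a covering argument, $\HH^N(P)=0$, and hence $\HH^{k-1}(P)=0$. Let $q_1,\dots,q_D$ be a $1$-net of $X$. By \eqref{pole}, $p\mapsto(\cos\de(p,q_i))_i$ is an odd Lipschitz map from $P$ to $\R^D\setminus\{0\}$. Its image is compact and $\HH^{k-1}$-null, so it misses the kernel of almost every linear map $\R^D\to\R^{k-1}$. This contradicts the assumption on the genus.

So $\m(P)>0$, and by Proposition \ref{mfd} the space $X$ is homeomorphic to $\Sp^N$. If $P\neq X$, there is an embedding $h:P\to\R^N$. Then $p\mapsto h(p)-h(p^*)$ is an odd map into $\R^N\setminus\{0\}$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{stable}]
Let $X_j$ be essentially non-branching, $\Lambda$-elliptic $CD(N-1,N)$ spaces that satisfy one of the hypotheses of Theorem \ref{stable} with $\delta_j\to0$. After passing to a subsequence, the hypothesis is the same for all $j$, and $X_j\to X\in\MM(N,\Lambda)$. We show that $P=X$.

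For the radius this is clear. For the eigenvalue it follows from Lemmas \ref{genus} and \ref{all}. For the volume, the Bishop--Gromov inequality gives, for every $r\in(0,\pi)$,
\[
\liminf_{\varrho\to0}\frac{\m_j(B_\varrho(x))}{\omega_N\varrho^N}\geq\frac{\m_j(B_r(x))}{s_N\vv_N(r)}.
\]
If the upper $N$-density of a finite Borel measure $\mu$ is at least $t$ on a Borel set $B$, then $\mu(B)\geq t\,\HH^N(B)$ \cite[Theorem 2.4.3]{AT}. Hence
\[
s_N-\delta_j\leq\HH^N(X_j)\leq s_N\int\frac{\vv_N(r)}{\m_j(B_r(x))}\,d\m_j(x).
\]
Spheres in $X$ are null sets, so the integrands converge uniformly. In view of \eqref{BG}, we get $\m(B_r(x))=\vv_N(r)$ for all $x$ and $r$. So $P=X$ in this case too.

By Theorem \ref{radius}, $N$ is an integer and $X=\Sp^N$. This proves Theorem \ref{stable}. Constant sequences show that each of (1), (2) and (3) in Theorem \ref{main} implies (4). The converse implications are classical.
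\end{proof}

\begin{proof}[Proof of Corollary \ref{finsler}]
Such a manifold is non-branching, and it satisfies $CD(N-1,N)$ by \cite{Oh2}. The dual norm obeys the same bounds as $F$, so the manifold is $\Lambda$-elliptic. A sequence with $\delta\to0$ therefore subconverges to a space in $\MM(n,\Lambda)$ of radius $\pi$. Theorem \ref{radius} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
By Lemma \ref{genus} with $k=1$, there is a pole. Apply Theorem \ref{lipthm}.
\end{proof}

\section{Final remarks}

For integer $N$, the index $N+1$ in Theorem \ref{main} cannot be lowered, since the hemisphere has $\lambda_N=N$. A single eigenfunction does not make the space Riemannian. Indeed, for $N>2$ the spherical suspension of a weighted reversible Finsler manifold satisfying $CD(N-2,N-1)$ satisfies $CD(N-1,N)$ \cite{Ke1}, and it has $\lambda_1=N$.

The symmetry of the distance is also necessary. Katok's non-reversible metrics on $\Sp^n$ have flag curvature $1$ and vanishing $S$-curvature, and they are not Riemannian \cite{BRS}.

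We do not know whether Theorem \ref{main} holds for all $CD(N-1,N)$ spaces. Essential non-branching was used only through Theorems \ref{LY} and \ref{QO}. Ellipticity plays a larger part: it gives the uniform constants of Lemma \ref{bump}, and it makes $d\vartheta$ bounded. Finally, Theorem \ref{stable} is proved by compactness and gives no rate. It would be interesting to know whether $\delta$ can be chosen independently of $\Lambda$.

\end{document}
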